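\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\begin{document}

\begin{center}
{\Large Intermediate algebras and Wermer's maximality theorem for subdiagonal algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\textbf{Abstract.} We determine all w*-closed algebras between a maximal subdiagonal algebra $A$ and the ambient $\sigma$-finite von Neumann algebra. Each of them is again maximal subdiagonal, and they correspond bijectively to the conditional expectations that are multiplicative on $A$ and preserve the expectation onto its diagonal. Any two of them become comparable after cutting by a projection. We deduce necessary and sufficient conditions for $A$ to be a maximal subalgebra, without assuming a flow, a trace, or any property of the diagonal. When $A$ is a finite subdiagonal algebra, we also prove that every norm-closed algebra containing $A$ is the sum of $A$ and a C*-algebra.

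\bigskip

\section{Introduction}

Wermer's theorem [24] says that no closed algebra lies strictly between the disk algebra and $C(\mathbf{T})$. In the same way, $H^{\infty}(\mathbf{T})$ is a maximal w*-closed subalgebra of $L^{\infty}(\mathbf{T})$. These facts lead to two questions about any algebra of analytic elements. Which algebras contain it, and when is it maximal? Peligrad and Zsid\'{o} [21] settled the second question for periodic flows on C*-algebras. Their starting point is that every closed algebra containing the analytic elements is invariant under the flow.

Let now $A$ be a maximal subdiagonal algebra of a von Neumann algebra $M$, in the sense of Arveson [2]. Here ``maximal'' refers only to subdiagonal algebras with the same expectation. This class is the standard noncommutative version of $H^{\infty}$. It contains the w*-Dirichlet algebras, the algebras of ordered groups, and the analytic algebras of flows with a faithful normal invariant state. In general there is no flow from which $A$ can be recovered. In this paper we answer both questions, in the w*-topology, for every such $A$ in a $\sigma$-finite $M$.

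Section 2 fixes the notation and states the results that we quote. Section 3 contains our main result, Theorem 6: every w*-closed algebra $B\supset A$ is maximal subdiagonal, and
\[
B=(B\cap B^{\ast})\oplus I
\]
for an ideal $I$ of $B$ contained in $A$. Thus an intermediate algebra always arises from a splitting of $A$ into two levels, as a convex subgroup splits an ordered group. Theorem 7 is the analog of the fact that convex subgroups form a chain. In Section 4 we turn to norm-closed algebras $B\supset A$. We prove that $B=A+(B\cap B^{\ast})$ when the expectation preserves a finite trace (Theorem 11). In Section 5 we characterize maximality (Theorem 12). We then list all intermediate algebras for outer crossed products by left-ordered groups and for Arveson's examples in the free group factors. In particular we obtain maximal subalgebras that do not come from any flow.

For commutative $M$, Muhly [16] characterized the maximal w*-Dirichlet algebras. Nakazi [18] studied the algebras that contain them, and in [19] he recorded as open whether the expectation onto $B\cap B^{\ast}$ is always multiplicative on $B$. The commutative case of Theorem 6 is due to Kallenborn and K\"{o}nig [12].

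The earlier noncommutative results known to us all use a group action or coordinates. McAsey, Muhly and Saito [15] treated crossed products. Solel [22], [23] treated flows on von Neumann algebras, and Peligrad [20] treated C*-, W*- and multiplier flows together. Muhly, Saito and Solel [17] studied algebras containing a Cartan subalgebra. Ji [8] solved the maximality problem for subdiagonal algebras of type 1, which he later identified with the analytic algebras of periodic flows [9]. For flows, the spectral conditions in these papers are more explicit than Theorem 12, and the results on general C*-algebras are not covered here.

For $H^{\infty}(\mathbf{T})$, Theorem 11 is due to Chang [4] and is a companion of the Chang--Marshall theorem [3], [14]. We do not know whether Theorem 11 holds without a trace.

Two of our tools adapt classical arguments. Lemma 3 is a variant of the projection method of Helson and Lowdenslager [7], which Arveson used for factorization. Lemma 10 is an operator version of a construction of Adamjan, Arov and Krein [1], applied as in [6, Chapter IX]. The step that replaces invariance under a flow is Lemma 5. It produces a conditional expectation, although $B$ is not known in advance to be invariant under the modular group.

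\section{Notations and preliminary results: Hardy spaces of a subdiagonal algebra}

Let $M$ be a $\sigma$-finite von Neumann algebra and $\Phi$ a faithful normal conditional expectation of $M$ onto a von Neumann subalgebra $D$. A w*-closed subalgebra $A\subset M$ is \emph{subdiagonal} with respect to $\Phi$ if $A\cap A^{\ast}=D$, $\Phi$ is multiplicative on $A$, and $A+A^{\ast}$ is w*-dense in $M$. Put $A_{0}=A\cap\ker\Phi$. By [2, Theorem 2.2.1],
\[
A_{m}=\{x\in M\mid\Phi(A_{0}xA)=\Phi(AxA_{0})=\{0\}\}
\]
is the largest subdiagonal algebra with respect to $\Phi$ that contains $A$. We call $A$ \emph{maximal subdiagonal} if $A=A_{m}$.

Fix a faithful normal state $\varphi$ with $\varphi\circ\Phi=\varphi$. We let $M$ act on its GNS space $H$, with cyclic and separating vector $\xi$, modular objects $\Delta$ and $J$, and modular group $\sigma$. The right action of $M$ is $\eta x=Jx^{\ast}J\eta$. Thus
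\[
\xi x=\Delta^{1/2}x\xi,\qquad\langle x\xi,y\xi\rangle=\varphi(y^{\ast}x),\qquad\langle\xi x,\xi y\rangle=\varphi(xy^{\ast}).
\]
For a vector $\eta$ we write $\omega_{\eta}(x)=\langle x\eta,\eta\rangle$. If $\eta\in H$ and $\omega_{\eta}\leq c^{2}\varphi$, then $\eta=\xi g$ for some $g\in M$ with $\Vert g\Vert\leq c$. The closed linear span of a set $S$ of vectors is denoted by $[S]$, and $p^{\perp}=1-p$ for a projection $p$.

We will use the following published results.

\begin{theorem}
Let $A$ be a subdiagonal algebra of $M$.\newline
i) $A$ is maximal subdiagonal if and only if $\sigma_{t}(A)=A$ for all $t\in\mathbf{R}$ (necessity: [10]; sufficiency: [25]).\newline
ii) If $A$ is maximal subdiagonal, every bounded operator on $H$ that commutes with $A$ commutes with $M$ ([11]).\newline
iii) If $A$ is maximal subdiagonal and $\varphi$ is a trace, every invertible positive element of $M$ equals $aa^{\ast}$ for some $a$ with $a,a^{-1}\in A$ ([2, Section 4.2]).
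\end{theorem}

From now on $A$ is maximal subdiagonal. Put $H^{2}=[A\xi]$ and $H_{0}^{2}=[A_{0}\xi]$. The next lemma is well known (see [10]).

\begin{lemma}
i) $[S\xi]=[\xi S]$ for $S=A,A_{0},A^{\ast},A_{0}^{\ast}$. Moreover $H\ominus H^{2}=[A_{0}^{\ast}\xi]$ and $H\ominus H_{0}^{2}=[A^{\ast}\xi]$.\newline
ii) For $x\in M$,
\begin{align*}
x\in A&\iff x\xi\in H^{2}\iff\xi x\in H^{2}\iff\varphi(A_{0}x)=0\iff\varphi(xA_{0})=0,\\
x\in A_{0}&\iff x\xi\in H_{0}^{2}\iff\xi x\in H_{0}^{2}\iff\varphi(Ax)=0\iff\varphi(xA)=0.
\end{align*}
\end{lemma}

\begin{proof}
i) Each $S$ is w*-closed and $\sigma$-invariant. Hence its $\sigma$-entire elements $a$ are w*-dense in it, and for these $\sigma_{\pm i/2}(a)\in S$ and $\xi a=\sigma_{-i/2}(a)\xi$. The two decompositions follow from $\varphi(A_{0}A)=\varphi(AA_{0})=0$ and the density of $A+A^{\ast}$.

ii) By i), and because $H^{2}$ and $H_{0}^{2}$ reduce $\Delta$, the last four conditions in each line are equivalent. The first condition implies them. Suppose $x\xi\in H^{2}$. Then $xH^{2}=x[\xi A]\subset H^{2}$ and $xH_{0}^{2}\subset H_{0}^{2}$, so $\varphi(A_{0}xA)=\varphi(AxA_{0})=0$. Since $A$ and $A_{0}$ are $D$-bimodules, $x\in A_{m}=A$. If moreover $x\xi\in H_{0}^{2}$, then $\Phi(x)\xi\in H_{0}^{2}\cap[D\xi]=\{0\}$, so $x\in A_{0}$.
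\end{proof}

\section{Subalgebras containing the analytic elements, $A$}

We first show that an algebra containing $A$ has a large self-adjoint part.

\begin{lemma}
Let $x\in M$ with $\Vert x\Vert\leq1$. For every $\varepsilon>0$ there are $g=g_{\varepsilon}\in A$ and $y=y_{\varepsilon}\in A_{0}^{\ast}$ such that
\[
gx-y\in A,\qquad g^{\ast}+\varepsilon^{2}xy^{\ast}\in A,
\]
and $g_{\varepsilon}\rightarrow1$ in the w*-topology as $\varepsilon\rightarrow0$.
\end{lemma}

\begin{proof}
Consider the closed subspaces of $H\oplus H$
\begin{align*}
L&=\{(\eta,\varepsilon(\eta x+\kappa))\mid\eta\in H^{2},\ \kappa\in H^{2}\},\\
L_{0}&=\{(\eta,\varepsilon(\eta x+\kappa))\mid\eta\in H_{0}^{2},\ \kappa\in H^{2}\}.
\end{align*}
Both are invariant under the left action of $A$, and $A_{0}L\subset L_{0}$. Let $w=(\eta,\varepsilon\zeta)$ be the orthogonal projection of $v=(\xi,\varepsilon\xi x)\in L$ onto $L\ominus L_{0}$.

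Since $A_{0}w\subset L_{0}$, the functional $\omega_{w}$ vanishes on $A_{0}$, hence on $A_{0}^{\ast}$. Therefore $\omega_{w}=\omega_{w}\circ\Phi$. The projection onto $L\ominus L_{0}$ commutes with $D$, so
\[
\Vert dw\Vert^{2}\leq\Vert dv\Vert^{2}\leq(1+\varepsilon^{2})\Vert d\xi\Vert^{2},\qquad d\in D.
\]
It follows that $\omega_{\eta}+\varepsilon^{2}\omega_{\zeta}=\omega_{w}\leq(1+\varepsilon^{2})\varphi$. Thus $\eta=\xi g$ and $\zeta=\xi y$ with $g,y\in M$ and $\Vert g\Vert^{2}\leq1+\varepsilon^{2}$.

We now apply Lemma 2 ii) four times. From $v-w\in L_{0}$ we get $g-1\in A_{0}$. From $w\in L$ we get $gx-y\in A$. Since $w$ is orthogonal to $\{0\}\oplus H^{2}$, we get $y^{\ast}\in A_{0}$. Finally, $w$ is orthogonal to $(\eta^{\prime},\varepsilon\eta^{\prime}x)$ for all $\eta^{\prime}\in H_{0}^{2}$. This says that $\xi(g+\varepsilon^{2}yx^{\ast})\perp H_{0}^{2}$, so $g^{\ast}+\varepsilon^{2}xy^{\ast}\in A$.

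As $\xi g-\xi\perp\xi$, we have $\Vert\xi g-\xi\Vert^{2}=\Vert\xi g\Vert^{2}-1\leq\varepsilon^{2}$. Together with the bound on $\Vert g\Vert$, this gives $g_{\varepsilon}\rightarrow1$.
\end{proof}

\bigskip

In the next two lemmas, $B$ is a w*-closed algebra with $A\subset B\subset M$. We put $N=B\cap B^{\ast}$ and $A_{N}=A\cap N$.

\begin{lemma}
i) $A+A_{N}^{\ast}$ is w*-dense in $B$.\newline
ii) $A_{N}$ is a maximal subdiagonal algebra of $N$ with respect to $\Phi|_{N}$.
\end{lemma}

\begin{proof}
Let $x\in B$ with $\Vert x\Vert\leq1$, and take $g$ and $y$ from Lemma 3. Then $y\in gx+A\subset B$ and $y^{\ast}\in A$. Also $g\in A$ and $g^{\ast}\in A-\varepsilon^{2}xy^{\ast}\subset B$. Hence $g\in A_{N}$ and $y\in A_{N}^{\ast}$. The elements
\[
gx=(gx-y)+y\in A+A_{N}^{\ast}
\]
converge to $x$ as $\varepsilon\rightarrow0$. This proves i).

If $x\in N$, then $gx-y\in A_{N}$. So $A_{N}+A_{N}^{\ast}$ is w*-dense in $N$, and $A_{N}$ is subdiagonal in $N$. In particular
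\begin{equation}
[N\xi]=[A_{N}\xi]\oplus[(A_{0}\cap N)^{\ast}\xi].\label{split}
\end{equation}
If $n\in(A_{N})_{m}$, then $n\xi$ is orthogonal to the second summand. Hence $n\xi\in H^{2}$, and $n\in A$ by Lemma 2.
\end{proof}

\begin{lemma}
There is a normal conditional expectation $E$ of $M$ onto $N$ with $\varphi\circ E=\varphi$.
\end{lemma}

\begin{proof}
Let $e$ be the projection onto $F=[N\xi]$. Then $F$ is the GNS space of $(N,\varphi|_{N})$. Let $J_{N}$ be its modular conjugation. For $m\in A_{N}$ put $\rho(m)=J_{N}m^{\ast}J_{N}$, an operator on $F$ that commutes with $N$. By Lemma 4 ii), we may apply Lemma 2 i) to $A_{N}\subset N$. It gives
\[
\rho(m)\xi\in[A_{N}\xi]\subset H^{2},\qquad\rho(m)^{\ast}\xi\in[A_{N}^{\ast}\xi]\subset H\ominus H_{0}^{2}.
\]
We claim that
\begin{equation}
\langle b\rho(m)\xi,\xi\rangle=\langle b\xi,\rho(m)^{\ast}\xi\rangle,\qquad b\in B.\label{key}
\end{equation}
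For $b\in N$ this holds because $b$ commutes with $\rho(m)$. For $b\in A_{0}$ both sides vanish, because $b\rho(m)\xi$ and $b\xi$ lie in $H_{0}^{2}$. By Lemma 4 i), $N+A_{0}$ is w*-dense in $B$, and the claim follows.

Since $B$ is an algebra, we may replace $b$ in (\ref{key}) by $n_{1}^{\ast}bn_{2}$ with $n_{1},n_{2}\in N$. We obtain
\[
\langle b\rho(m)n_{2}\xi,n_{1}\xi\rangle=\langle bn_{2}\xi,\rho(m)^{\ast}n_{1}\xi\rangle.
\]
Thus the compression $eb|_{F}$ commutes with $J_{N}A_{N}^{\ast}J_{N}$. By Theorem 1 ii), applied to $A_{N}\subset N$, it commutes with $J_{N}NJ_{N}$. Hence it belongs to $N|_{F}$.

As $B+B^{\ast}$ is w*-dense in $M$, we conclude that $eMe=Ne$. The map $n\mapsto ne$ is injective on $N$, so the formula $E(x)e=exe$ defines the required expectation.
\end{proof}

\bigskip

Denote by $\mathcal{E}(A)$ the set of normal conditional expectations $E$ of $M$ onto von Neumann subalgebras containing $D$ such that
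\[
\Phi\circ E=\Phi,\qquad E(ab)=E(a)E(b)\quad(a,b\in A).
\]
Such an $E$ is faithful and preserves $\varphi$, so it is determined by its range. Clearly $\Phi$ and $id$ belong to $\mathcal{E}(A)$. Our main result is the following.

\begin{theorem}
Let $A$ be a maximal subdiagonal algebra of a $\sigma$-finite von Neumann algebra $M$. The map
\[
E\longmapsto B=E(M)+A
\]
is a bijection of $\mathcal{E}(A)$ onto the set of w*-closed algebras between $A$ and $M$. Put $N=E(M)$ and $I=B\cap\ker E$. Then:\newline
i) $N=B\cap B^{\ast}$, and $B$ is a maximal subdiagonal algebra of $M$ with respect to $E$. In particular $\sigma_{t}(B)=B$ for all $t$.\newline
ii) $A\cap N$ is a maximal subdiagonal algebra of $N$.\newline
iii) $I\subset A_{0}$, $B=N\oplus I$ and $A=(A\cap N)\oplus I$.
\end{theorem}

\begin{proof}
Let $B$ be a w*-closed algebra containing $A$. Let $N=B\cap B^{\ast}$, let $E$ be given by Lemma 5, and let $I=B\cap\ker E$. Both $\Phi\circ E$ and $\Phi$ are $\varphi$-preserving expectations onto $D$, so they are equal.

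For $a\in A$, the vector $E(a)\xi$ is the projection of $a\xi$ onto $[N\xi]$. By (\ref{split}) it lies in $H^{2}$. Hence $E(a)\in A$ and $a-E(a)\in A_{0}$. Since $N+A$ is w*-dense in $B$, we get $I=(id-E)(B)\subset A_{0}$. This proves iii) and shows that $B=N+A$. Statement ii) is Lemma 4 ii).

The space $I$ is an $N$-bimodule. For $y,y^{\prime}\in I$ and $n\in N$, both $ny$ and $y^{\prime}$ lie in $A_{0}$, so
\[
\varphi(nE(yy^{\prime}))=\varphi((ny)y^{\prime})=0.
\]
Hence $E(yy^{\prime})=0$, and $E$ is multiplicative on $B$. So $E\in\mathcal{E}(A)$, and $B$ is subdiagonal with respect to $E$. Let $x\in B_{m}$ and $x^{\prime}=x-E(x)$. Then $E(x^{\prime}I)=E(x^{\prime}N)=\{0\}$, so $\varphi(x^{\prime}A)=0$. By Lemma 2, $x^{\prime}\in A_{0}$, and thus $x\in B$. The invariance of $B$ now follows from Theorem 1 i). This proves i).

Conversely, let $E\in\mathcal{E}(A)$ and $N=E(M)$. For $a\in A$ and $c\in A_{0}$,
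\[
\varphi(E(a)c)=\varphi(E(a)E(c))=\varphi(ac)=0,
\]
so $E(a)\in A$. Put $I=A\cap\ker E$, an ideal of $A$ contained in $A_{0}$. For $y\in I$, $n\in N$ and $c\in A$ we have
\[
\varphi(nyc)=\varphi(nE(y)E(c))=0,\qquad\varphi(cyn)=\varphi(E(c)E(y)n)=0.
\]
By Lemma 2, $ny$ and $yn$ belong to $A_{0}$, hence to $I$. Therefore
\[
B=N+A=N\oplus I=\{x\in M\mid x-E(x)\in A_{0}\}
\]
is a w*-closed algebra. Since $A_{0}\cap A_{0}^{\ast}=\{0\}$, we have $B\cap B^{\ast}=N$. So the two constructions are inverse to each other.
\end{proof}

\bigskip

By Theorem 6 i), Lemma 2 applies to every intermediate algebra $B$, with the same state $\varphi$ and with $I$ in place of $A_{0}$. We use this to compare two intermediate algebras.

\begin{theorem}
Let $B_{1}$ and $B_{2}$ be w*-closed algebras between $A$ and $M$, and let $N_{j}=B_{j}\cap B_{j}^{\ast}$. There is a projection $p$ in the center of $N_{1}\cap N_{2}$ such that
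\[
B_{2}\,p\subset B_{1},\qquad B_{1}\,p^{\perp}\subset B_{2}.
\]
\end{theorem}

\begin{proof}
Let $E_{j}$ and $I_{j}$ be as in Theorem 6. Put $K=[B_{1}\xi]=[\xi B_{1}]$ and
\[
X=\{\eta\in H\mid B_{2}\eta\subset K\}\subset K.
\]
This closed subspace is invariant under the left action of $B_{2}$, the right action of $B_{1}$, and the group $\Delta^{it}$. So the projection $Q$ onto $X$ commutes with the left action of $N_{2}$, the right action of $N_{1}$, and $\Delta^{it}$. Let $z=Q\xi$. Then $\Delta^{1/2}z=z$. For $a\in A$, both $az$ and $za$ lie in $X$, so
\begin{align*}
\langle az,z\rangle&=\langle az,\xi\rangle=\langle z,a^{\ast}\xi\rangle,\\
\langle za,z\rangle&=\langle za,\xi\rangle=\langle z,\Delta^{1/2}a^{\ast}\xi\rangle=\langle z,a^{\ast}\xi\rangle.
\end{align*}
Two positive normal functionals that agree on $A$ are equal. Hence
\begin{equation}
\langle zx,z\rangle=\omega_{z}(x),\qquad x\in M.\label{leftright}
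\end{equation}
Since $I_{1}^{\ast}\xi\perp K$, the same computation shows that $\omega_{z}$ vanishes on $I_{1}$. Thus $\omega_{z}=\omega_{z}\circ E_{1}$, and the support $q$ of $\omega_{z}$ belongs to $N_{1}$.

We show first that $B_{2}q\subset B_{1}$. Let $n\in A\cap N_{2}$, $m=E_{1}(n)\in A$ and $r=n-m\in I_{1}$. We have $r^{\ast}\xi\perp X$. Also $m^{\ast}(\xi-z)\perp X$, because $mX\subset X$. Therefore
\[
n^{\ast}z=Qn^{\ast}\xi=Qm^{\ast}\xi=Qm^{\ast}z,
\]
and $\Vert n^{\ast}z\Vert\leq\Vert m^{\ast}z\Vert$. On the other hand,
\[
\Vert n^{\ast}z\Vert^{2}=\omega_{z}(E_{1}(nn^{\ast}))=\Vert m^{\ast}z\Vert^{2}+\Vert r^{\ast}z\Vert^{2}.
\]
So $r^{\ast}z=0$, that is, $r^{\ast}q=0$. Hence $n^{\ast}q=m^{\ast}q\in N_{1}$. Since also $Aq\subset B_{1}$, Lemma 4 i) gives $B_{2}q\subset B_{1}$.

Next we show that $B_{1}q^{\perp}\subset B_{2}$. By (\ref{leftright}), $zq^{\perp}=0$. Let $x\in q^{\perp}N_{1}$. Then $Q(\xi x)=zx=0$. Now $[\xi I_{2}]=[I_{2}\xi]\subset X$, because $B_{2}I_{2}\subset I_{2}\subset B_{1}$. Hence $\varphi(yx^{\ast})=\langle\xi y,\xi x\rangle=0$ for all $y\in I_{2}$. By Lemma 2 for $B_{2}$, we get $x^{\ast}\in B_{2}$. Thus $N_{1}q^{\perp}\subset B_{2}$. In particular $q\in N_{2}$, so $I_{1}q^{\perp}\subset B_{2}$ as well.

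Finally, $\{x\in N_{1}\cap N_{2}\mid B_{2}x\subset B_{1}\}$ is a w*-closed two-sided ideal of $N_{1}\cap N_{2}$ that contains $q$. Let $p\geq q$ be its unit. Then $p$ is central, $B_{2}p\subset B_{1}$, and $B_{1}p^{\perp}=B_{1}q^{\perp}p^{\perp}\subset B_{2}$.
\end{proof}

\begin{corollary}
i) Any two elements of $\mathcal{E}(A)$ commute.\newline
ii) If $D^{\prime}\cap M=\mathbf{C}1$, the w*-closed algebras between $A$ and $M$ are totally ordered by inclusion.
\end{corollary}

\begin{proof}
Keep the notation above. By Lemma 2, $I_{j}=\{y\in M\mid\varphi(B_{j}y)=0\}$. So Theorem 7 gives $pI_{1}\subset I_{2}$ and $p^{\perp}I_{2}\subset I_{1}$. For $y\in I_{2}$ it follows that
\[
E_{1}(y)=E_{1}(py)=py-p(y-E_{1}(y))\in I_{2}.
\]
Hence the projection onto $[N_{1}\xi]$ leaves invariant the subspace $[I_{2}\xi]\oplus[I_{2}^{\ast}\xi]=H\ominus[N_{2}\xi]$. This proves i). For ii), note that $p$ commutes with $D$.
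\end{proof}

\section{Finite subdiagonal algebras: norm-closed subalgebras containing $A$}

In this section we assume that $\varphi=\tau$ is a trace. We identify $H$ with $L^{2}(M,\tau)$ and $\xi$ with $1$. We also write $\Phi$ for the orthogonal projection onto $L^{2}(D)$. Let $P$ and $P_{0}$ be the projections onto $H^{2}$ and $H_{0}^{2}$. For $x\in M$ put
\[
T_{x}=Px|_{H^{2}},\qquad\Gamma_{x}=P^{\perp}x|_{H^{2}}.
\]
The following form of Nehari's theorem is known (see [13]).

\begin{lemma}
For $x\in M$ we have $\operatorname{dist}(x,A)=\Vert\Gamma_{x}\Vert$ and $\operatorname{dist}(x,A_{0})=\Vert P_{0}^{\perp}x|_{H^{2}}\Vert$. Both distances are attained.
\end{lemma}

\begin{proof}
The distances are attained by w*-compactness, and they clearly dominate the stated norms. By Lemma 2 and duality, $\operatorname{dist}(x,A)$ is the supremum of $|\tau(xf)|$ over $f\in A_{0}$ with $\Vert f\Vert_{1}\leq1$. Given such an $f$ and $\delta>0$, use Theorem 1 iii) to write $|f^{\ast}|+\delta=aa^{\ast}$. Then $\Vert a\Vert_{2}^{2}\leq1+\delta$, $\Vert a^{-1}f\Vert_{2}\leq1$ and $(a^{-1}f)^{\ast}\perp H^{2}$. Hence
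\[
|\tau(xf)|=|\langle xa,(a^{-1}f)^{\ast}\rangle|\leq(1+\delta)^{1/2}\Vert\Gamma_{x}\Vert.
\]
The second formula is proved in the same way, with $f\in A$.
\end{proof}

\begin{lemma}
If $\Vert x\Vert<1$, there is a unitary $u\in x+A$ such that $\operatorname{dist}(u^{\ast},A)<1$.
\end{lemma}

\begin{proof}
The operator $R=1-\Gamma_{x}^{\ast}\Gamma_{x}$ on $H^{2}$ is positive and invertible, and $R\leq1$. Define $\alpha,\beta:H^{2}\rightarrow L^{2}(D)$ by
\[
\alpha\zeta=\Phi(R^{-1/2}\zeta),\qquad\beta\zeta=\Phi(xR^{-1/2}\zeta).
\]
These maps commute with the right action of $D$. So $\alpha\alpha^{\ast}$, $\beta\alpha^{\ast}$ and $\beta\beta^{\ast}$ are left multiplications by elements of $D$, with which we identify them. For $d\in D$ and $\zeta\in H^{2}$,
\begin{equation}
\Vert P_{0}^{\perp}(x+d)\zeta\Vert^{2}=\Vert\zeta\Vert^{2}-\Vert R^{1/2}\zeta\Vert^{2}+\Vert(\beta+d\alpha)R^{1/2}\zeta\Vert^{2}.\label{parrott}
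\end{equation}
Taking $d=0$ and using $R\leq1$, we get $\Vert\beta\Vert\leq\Vert x\Vert<1$.

Put $s=\alpha\alpha^{\ast}\geq1$ and $\beta_{1}=\beta(1-\alpha^{\ast}s^{-1}\alpha)$. Then $\beta_{1}\alpha^{\ast}=0$ and $\Vert\beta_{1}\Vert<1$. Let
\[
k=(1-\beta_{1}\beta_{1}^{\ast})^{1/2}s^{-1/2},\qquad d=k-\beta\alpha^{\ast}s^{-1}.
\]
Both belong to $D$, and $k$ is invertible. The operator $\gamma=\beta+d\alpha=\beta_{1}+k\alpha$ satisfies $\gamma\gamma^{\ast}=1$. By (\ref{parrott}) and Lemma 9, there is $u\in x+d+A_{0}$ with $\Vert u\Vert\leq1$.

Let $g=R^{-1/2}\gamma^{\ast}1\in H^{2}$. By (\ref{parrott}), $\Vert P_{0}^{\perp}ug\Vert=\Vert g\Vert$. Hence
\[
(1-u^{\ast}u)g=0,\qquad(ug)^{\ast}\in H^{2}.
\]
Also $\Phi(g)=\alpha\gamma^{\ast}1=sk^{\ast}$ is an invertible element of $D$.

We claim that $g$ has left support $1$. Let $w$ be the projection of $g$ onto $[gA]\ominus[gA_{0}]$. The functional $\tau(w^{\ast}w\,\cdot)$ vanishes on $A_{0}$, so $w^{\ast}w\in L^{1}(D)$. Moreover $\Phi(w)=\Phi(g)$, so $\Vert wc\Vert_{2}\geq\Vert\Phi(g)c\Vert_{2}$ for all $c\in D$. Hence $w^{\ast}w$ is bounded below, and $w$ has right support $1$. Since $M$ is finite, $w$ has left support $1$. As $w\in[gA]$, the claim follows. Therefore $u^{\ast}u=1$, and $u$ is unitary.

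Since $\Vert\Gamma_{u}\Vert=\Vert\Gamma_{x}\Vert<1$, the operator $T_{u}$ is bounded below. Let $\eta\in H^{2}$ be orthogonal to its range, so that $\eta^{\ast}u\in H_{0}^{2}$. The element $\eta^{\ast}ug\in L^{1}(M)$ annihilates $A$, because $\eta^{\ast}u\in H_{0}^{2}$ and $g\in H^{2}$. It annihilates $A_{0}^{\ast}$, because its adjoint $(ug)^{\ast}\eta$ is a product of two elements of $H^{2}$. Hence $\eta^{\ast}ug=0$, and $\eta=0$ by the claim. So $T_{u}$ is invertible. Then $T_{u^{\ast}}=T_{u}^{\ast}$ is bounded below, which means that $\Vert\Gamma_{u^{\ast}}\Vert<1$. Lemma 9 completes the proof.
\end{proof}

\begin{theorem}
Assume that $\Phi$ preserves a faithful normal tracial state. Let $B$ be a norm-closed algebra with $A\subset B\subset M$, and let $C$ be the C*-algebra $B\cap B^{\ast}$. Every $x\in B$ with $\operatorname{dist}(x,A)<1$ is the sum of an element of $A$ and a unitary of $C$. In particular
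\[
B=A+C,
\]
and the natural map $C/(A\cap C)\rightarrow B/A$ is a surjective isometry.
\end{theorem}

\begin{proof}
After subtracting an element of $A$, we may assume $\Vert x\Vert<1$. Take $u\in x+A\subset B$ from Lemma 10, and $a\in A$ with $\Vert u^{\ast}-a\Vert<1$. Then $\Vert1-ua\Vert<1$, so $ua$ is invertible in $B$. Hence $u^{\ast}=a(ua)^{-1}\in B$, that is, $u\in C$. The other assertions follow by scaling.
\end{proof}

\bigskip

The Chang--Marshall theorem itself has no literal analog in this generality. The only unitaries among the upper triangular matrices are diagonal, so their inverses generate nothing new.

\section{The maximality of $A$}

We return to a general $\sigma$-finite $M$. Consider the following property of $A$:

\bigskip

(I) If $\mathcal{J}\subset A_{0}$ is a nonzero two-sided ideal of $A$ and $e\in M$ is a projection with $e\mathcal{J}\subset\mathcal{J}$, then $e\in D$.

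\begin{theorem}
Let $A\neq M$ be a maximal subdiagonal algebra of a $\sigma$-finite von Neumann algebra $M$. The following conditions are equivalent:\newline
i) $A$ is a maximal w*-closed subalgebra of $M$\newline
ii) $\mathcal{E}(A)=\{\Phi,id\}$\newline
iii) The condition (I) holds.
\end{theorem}

\begin{proof}
The equivalence of i) and ii) follows from Theorem 6.

i) $\Rightarrow$ iii) Let $\mathcal{J}$ and $e$ be as in (I). We may assume that $\mathcal{J}$ is w*-closed. The w*-closed algebra $\{x\in M\mid x\mathcal{J}\subset\mathcal{J}\}$ contains $A$ and $e$. It is not $M$, since $y^{\ast}y\notin A_{0}$ for $y\neq0$. So it equals $A$, and $e\in A\cap A^{\ast}=D$.

iii) $\Rightarrow$ i) Suppose that $B$ is a w*-closed algebra with $A\subsetneq B\subsetneq M$. Write $B=N\oplus I$ as in Theorem 6. Then $N\neq D$, because $B\neq A$. Also $I\neq\{0\}$, because the only von Neumann subalgebra containing $A$ is $M$. Any projection $e\in N\setminus D$ satisfies $eI\subset I$, contrary to (I).
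\end{proof}

\begin{remark}
If $M$ is commutative and $D=\mathbf{C}1$, Theorem 12 gives Muhly's theorem [16]: $A$ is maximal if and only if no nonzero element of $A$ vanishes on a set of positive measure.
\end{remark}

\begin{proof}
Suppose (I) fails for $\mathcal{J}$ and $e$, and let $0\neq y\in\mathcal{J}$. One of $ey$, $e^{\perp}y$ is nonzero. It belongs to $A$ and vanishes on a set of positive measure. Conversely, let $0\neq y\in A$ and $ey=0$ with $e\neq0$ a projection. Then $e\notin D$. If $yA_{0}=\{0\}$, then $|y|^{2}$ annihilates $A_{0}+A_{0}^{\ast}$ and is constant, which is impossible. So (I) fails for $\mathcal{J}=yA_{0}$.
\end{proof}

\bigskip

We now compute the intermediate algebras in two classes of examples. Let $G$ be a countable group with a left-invariant total order, and let $G_{+}=\{g\in G\mid g\geq1\}$. A subgroup $C$ is \emph{convex} if $1\leq g\leq c\in C$ implies $g\in C$. The convex subgroups form a chain, and $G_{+}\cup C$ is a semigroup for each of them.

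Let $G$ act on a $\sigma$-finite von Neumann algebra $D$, and let $M=D\rtimes G$, with canonical unitaries $\lambda_{g}$ and expectation $\Phi$. Denote by $A_{C}$ the w*-closed linear span of the sets $D\lambda_{g}$, $g\in G_{+}\cup C$. The algebra $A=A_{\{1\}}$ is subdiagonal. It is $\sigma$-invariant, because $\sigma_{t}(D\lambda_{g})=D\lambda_{g}$. So it is maximal subdiagonal by Theorem 1 i).

\begin{proposition}
Assume that $D$ is a factor and the action is outer. The w*-closed algebras between $A$ and $M$ are exactly the algebras $A_{C}$, with $C$ a convex subgroup. In particular, for $G\neq\{1\}$, the algebra $A$ is maximal if and only if $\{1\}$ and $G$ are the only convex subgroups.
\end{proposition}

\begin{proof}
Let $E\in\mathcal{E}(A)$ and $N=E(M)$. As in [5], the element $E(\lambda_{g})\lambda_{g}^{\ast}$ belongs to $D^{\prime}\cap M=\mathbf{C}1$. Since $E$ is idempotent, $E(\lambda_{g})\in\{0,\lambda_{g}\}$. Hence $N=D\rtimes C$ for the subgroup $C=\{g\mid\lambda_{g}\in N\}$. If $1\leq g\leq c\in C$, then
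\[
E(\lambda_{g})E(\lambda_{g^{-1}c})=E(\lambda_{c})\neq0,
\]
so $g\in C$. Thus $C$ is convex and $N+A=A_{C}$. Now apply Theorem 6.
\end{proof}

\begin{example}
Let $G$ be the group of affine maps $t\mapsto2^{n}t+r$, with $n\in\mathbf{Z}$ and $r$ a dyadic rational. Fix an irrational number $\theta$ and set $g<h$ if $g(\theta)<h(\theta)$. For any outer action of $G$ on a $\sigma$-finite factor $D$, the algebra $A$ is a maximal w*-closed subalgebra of $D\rtimes G$. It is not the algebra of analytic elements of any flow.
\end{example}

\begin{proof}
A nontrivial convex subgroup contains all small dyadic translations, hence all dyadic translations. By convexity it equals $G$. So $A$ is maximal. Suppose $A=M^{\alpha}([0,\infty))$ for a flow $\alpha$. Then $M^{\alpha}=A\cap A^{\ast}=D$, so $\alpha_{t}(\lambda_{g})\lambda_{g}^{\ast}\in D^{\prime}\cap M=\mathbf{C}1$. Thus $\alpha_{t}(\lambda_{g})=e^{itf(g)}\lambda_{g}$ for a homomorphism $f:G\rightarrow\mathbf{R}$. Since $\lambda_{g}\notin D$ for $g\neq1$, $f$ is injective. This is impossible, because $G$ is not abelian.
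\end{proof}

\bigskip

In the last example the diagonal is trivial, so the argument of Proposition 14 is not available at the outset. Theorem 7 takes its place.

\begin{proposition}
Let $G$ be a countable nonabelian free group with any two-sided invariant order. Let $D=\mathbf{C}$, so that $M=L(G)$. The w*-closed algebras between $A$ and $M$ are exactly the algebras $A_{C}$, with $C$ a convex subgroup. If $G$ is finitely generated, $A$ is contained in exactly one maximal w*-closed subalgebra of $M$.
\end{proposition}

\begin{proof}
Let $C\neq\{1\}$ be convex. Its conjugates are convex, so they are comparable with $C$. Maximal cyclic subgroups of $G$ are malnormal, so $C$ is not cyclic. Hence $C$ is a nonabelian free group. Centralizers of nontrivial elements of $G$ are cyclic, so $L(C)^{\prime}\cap M=\mathbf{C}1$. In particular $L(C)$ is a factor for every convex $C$.

Let $B=N+A$ be an intermediate algebra, with expectation $E$, and let $C$ be convex. We claim that $B\subset A_{C}$ or $A_{C}\subset B$. The set $\{x\in L(C)\mid Bx\subset A_{C}\}$ is a w*-closed right ideal $qL(C)$ of $L(C)$, with $q$ a projection. It is invariant under left multiplication by $\lambda_{g}$ for $g\in G_{+}\cap C$. Hence $\lambda_{g}q\lambda_{g}^{\ast}\leq q$, and equality holds because the traces agree. So $q$ is central in $L(C)$, and $q\in\{0,1\}$. If $q=1$, then $B\subset A_{C}$. If $q=0$, the projection of Theorem 7 for $B_{1}=A_{C}$ and $B_{2}=B$ is $0$, so $A_{C}\subset B$.

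Let $C_{0}$ be the union of the convex subgroups $C$ with $A_{C}\subset B$. Let $C_{1}$ be the intersection of those with $B\subset A_{C}$. Then
\[
L(C_{0})\subset N\subset L(C_{1}),
\]
and by the claim no convex subgroup lies strictly between $C_{0}$ and $C_{1}$. If $C_{0}=C_{1}$, then $B=A_{C_{0}}$.

Otherwise $C_{0}$ is the largest proper convex subgroup of $C_{1}$, so it is normal in $C_{1}$. It is not trivial, since then $C_{1}$ would be archimedean, hence abelian by H\"{o}lder's theorem. For $g\in C_{1}$, the element $E(\lambda_{g})\lambda_{g}^{\ast}$ commutes with $L(C_{0})$, so it is a scalar. As in Proposition 14, $N=E(L(C_{1}))$ equals $L(C)$ for a convex subgroup $C$, and $B=A_{C}$.

Finally, if $G$ is finitely generated, the union of its proper convex subgroups is proper. It gives the largest proper element of the chain of algebras $A_{C}$.
\end{proof}

\bigskip

{\Large References}

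\bigskip

1. V. M. Adamjan, D. Z. Arov and M. G. Krein, Infinite Hankel matrices and generalized Carath\'{e}odory--Fej\'{e}r and I. Schur problems, Funct. Anal. Appl. 2 (1968), 269--281.

2. W. B. Arveson, Analyticity in operator algebras, Amer. J. Math. 89 (1967), 578--642.

3. S.-Y. A. Chang, A characterization of Douglas subalgebras, Acta Math. 137 (1976), 81--89.

4. S.-Y. A. Chang, Structure of subalgebras between $L^{\infty}$ and $H^{\infty}$, Trans. Amer. Math. Soc. 227 (1977), 319--332.

5. H. Choda, A Galois correspondence in a von Neumann algebra, T\^{o}hoku Math. J. 30 (1978), 491--504.

6. J. B. Garnett, Bounded analytic functions, Academic Press, New York, 1981.

7. H. Helson and D. Lowdenslager, Prediction theory and Fourier series in several variables, Acta Math. 99 (1958), 165--202.

8. G. Ji, Maximality and finiteness of type 1 subdiagonal algebras, arXiv:2003.12966.

9. G. Ji, Interpolation problems in subdiagonal algebras, arXiv:2512.12330.

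10. G. Ji, T. Ohwada and K.-S. Saito, Certain structure of subdiagonal algebras, J. Operator Theory 39 (1998), 309--317.

11. G. Ji, T. Ohwada and K.-S. Saito, Commutants of certain analytic operator algebras, Proc. Amer. Math. Soc. 134 (2006), 2975--2982.

12. R. Kallenborn and H. K\"{o}nig, An invariant subspace theorem in the abstract Hardy algebra theory, Arch. Math. (Basel) 39 (1982), 51--58.

13. M. Marsalli and G. West, Noncommutative $H^{p}$ spaces, J. Operator Theory 40 (1998), 339--355.

14. D. E. Marshall, Subalgebras of $L^{\infty}$ containing $H^{\infty}$, Acta Math. 137 (1976), 91--98.

15. M. McAsey, P. S. Muhly and K.-S. Saito, Nonselfadjoint crossed products (invariant subspaces and maximality), Trans. Amer. Math. Soc. 248 (1979), 381--409.

16. P. S. Muhly, Maximal weak-* Dirichlet algebras, Proc. Amer. Math. Soc. 36 (1972), 515--518.

17. P. S. Muhly, K.-S. Saito and B. Solel, Coordinates for triangular operator algebras, Ann. of Math. 127 (1988), 245--278.

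18. T. Nakazi, Superalgebras of weak-*Dirichlet algebras, Pacific J. Math. 68 (1977), 197--207.

19. T. Nakazi, Quasi-maximal ideals and quasi-primary ideals of weak-*Dirichlet algebras, J. Math. Soc. Japan 31 (1979), no. 4.

20. C. Peligrad, A solution of the maximality problem for one-parameter dynamical systems, arXiv:1611.06261.

21. C. Peligrad and L. Zsid\'{o}, Maximal subalgebras of C*-algebras associated with periodic flows, arXiv:1112.0707.

22. B. Solel, Algebras of analytic operators associated with a periodic flow on a von Neumann algebra, Canad. J. Math. 37 (1985), 405--429.

23. B. Solel, Maximality of analytic operator algebras, Israel J. Math. 62 (1988), 63--89.

24. J. Wermer, On algebras of continuous functions, Proc. Amer. Math. Soc. 4 (1953), 866--869.

25. Q. Xu, On the maximality of subdiagonal algebras, J. Operator Theory 54 (2005), 137--146.

\end{document}
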